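\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\ZT{\mathbb T}
\def\ZN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\ZE{\mathbb E}
\def\ZP{\mathbb P}
\def\ZI{\mathbf 1}
\def\ZA{\mathcal A}
\def\ZC{\mathcal C}
\def\ZF{\mathcal F}
\def\zR{\mathcal R}
\DeclareMathOperator{\Capa}{cap}

\begin{document}
\title{Riemann sums along sets of finite fractional dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Dubins--Pitman theorem on almost everywhere convergence of Riemann sums remains true when the dimension of the set of indexes is replaced by its fractional dimension, which is finite for many sets of infinite dimension. For a set of fractional dimension $d$ the maximal operator has norm at most $(p/(p-1))^d$ in $L^p$, and the sums converge almost everywhere for $f\in L\log^{d-1}L$. Both assertions are sharp for integer $d$. We also find the exact Orlicz class for the products of the first $k$ primes with $r$ factors omitted. The case $r=1$ is due to Karagulyan.
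\end{abstract}
\maketitle

\section{Introduction}

The Riemann sums of an integrable function $f$ on $\ZT=\mathbb R/\ZZ$,
\[
R_nf(x)=\frac1n\sum_{k=0}^{n-1}f\Big(x+\frac kn\Big),
\]
tend to $\int f$ in $L^1$. We ask for which infinite sets $D\subset\ZN$ and which functions $f$ one has
\begin{equation}\label{conv}
\lim_{n\to\infty,\ n\in D}R_nf(x)=\int_0^1f\quad\text{a.e.}
\end{equation}
Put $\zR_Df=\sup_{n\in D}R_n|f|$. A set of positive integers is a \emph{chain} if it is totally ordered by divisibility.

\begin{OldTheorem}[Jessen \cite{Jes}]\label{TA}
If $D$ is a chain, then $\zR_D$ is of weak type $(1,1)$ and \eqref{conv} holds for all $f\in L^1$.
\end{OldTheorem}

The \emph{breadth} of $D$ is the supremum of the cardinalities of its finite subsets in which no number divides the least common multiple of the rest.

\begin{OldTheorem}[Rudin \cite{Rud}]
If $D$ has infinite breadth, then \eqref{conv} fails for some bounded $f$.
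\end{OldTheorem}

The \emph{dimension} of $D$ is the least number $d$ of chains $\ZC_1,\dots,\ZC_d$ such that every $n\in D$ equals $\operatorname{lcm}(c_1,\dots,c_d)$ with $c_j\in\ZC_j$.

\begin{OldTheorem}[Dubins and Pitman \cite{DP}]\label{TC}
If $D$ has dimension $d$, then \eqref{conv} holds for all $f\in L\log^{d-1}L$.
\end{OldTheorem}

Karagulyan \cite{Kar}, refining \cite{BW}, showed that this class cannot be enlarged. He also proved convergence for one set of infinite dimension, studied before in \cite{DP,BW}. Let $p_1<p_2<\dots$ be the primes, $P_k=p_1\cdots p_k$, and
\[
E=\{P_k/p_j:\ j\le k\},\qquad
\Phi_r(x)=x\left(\frac{\log(e^e+x)}{\log\log(e^e+x)}\right)^r .
\]

\begin{OldTheorem}[Karagulyan \cite{Kar}]\label{TD}
For $D=E$ the relation \eqref{conv} holds whenever $\Phi_1(|f|)$ is integrable, and so for all $f\in L^p$, $p>1$. The function $\Phi_1$ cannot be replaced by one of smaller order at infinity.
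\end{OldTheorem}

Theorem \ref{TC} is obtained by composing $d$ one-parameter maximal operators, while Theorem \ref{TD} rests on a covering lemma specific to $E$. The recent work of Rey \cite{Rey} and Martikainen \cite{Mar} on Zygmund's conjecture lowers the power of the logarithm for certain families of rectangles. It concerns a fixed finite number of parameters, so it does not apply to sets of infinite dimension.

We give one condition that covers all sets of finite dimension, the set $E$, and many others. It is the arithmetic form of the fractional dimension of a partial order, introduced by Brightwell and Scheinerman \cite{BS} (see also \cite{KT}).

\begin{definition}
Let $d\ge1$ be real. A set $D\subset\ZN$ has \emph{fractional dimension at most $d$} if for each finite $F\subset D$ there are finitely many chains $\ZC_j$ and weights $w_j\ge0$ with $\sum_jw_j=d$ such that
\begin{equation}\label{frac}
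\sum\{w_j:\ q\mid c\mid n\text{ for some }c\in\ZC_j\}\ge1
\end{equation}
for every $n\in F$ and every prime power $q$ dividing $n$.
\end{definition}

In other words, some random chain passes between $q$ and $n$ with probability at least $1/d$. The number of chains may grow with $F$ without bound. Taking $w_j=1$ shows that the fractional dimension is at most the dimension.

\begin{theorem}\label{T1}
If $D$ has fractional dimension at most $d$, then
\[
\|\zR_Df\|_p\le\Big(\frac p{p-1}\Big)^d\|f\|_p,\qquad 1<p<\infty .
\]
\end{theorem}

\begin{theorem}\label{T2}
If $D$ has fractional dimension at most $d$, then
\[
|\{\zR_Df>\lambda\}|\le C_d\int_0^1\frac{|f|}\lambda\log^{d-1}\Big(e+\frac{|f|}\lambda\Big),\qquad\lambda>0,
\]
and \eqref{conv} holds for all $f\in L\log^{d-1}L$.
\end{theorem}

Finiteness of the fractional dimension is preserved by passing to subsets, by finite unions, and by forming $\{\operatorname{lcm}(n,n'):n\in D,\,n'\in D'\}$. For the last two operations one pools the chains. Here is a family of examples.

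\begin{corollary}
Fix $r\ge1$ and arbitrary positive integers $a_1,a_2,\dots$. Let $D$ consist of all numbers $p_1^{b_1}\cdots p_k^{b_k}$, $k\ge1$, such that $0\le b_i\le a_i$, with $b_i=a_i$ for all but at most $r$ indexes $i\le k$. Then Theorems \ref{T1} and \ref{T2} apply to $D$ with $d=(r+1)^{r+1}/r^r$.
\end{corollary}

For $r=1$ and $a_i=1$ this gives the $L^p$ assertion of Theorem \ref{TD}, with the explicit constant $(p/(p-1))^4$. When only boundedly many prime factors are omitted, a separate argument gives the exact class. The next two theorems contain all of Theorem \ref{TD} as the case $r=1$.

\begin{theorem}\label{T3}
Let $\{N_k\}$ be a chain, and let every member of $D$ be of the form $N_k/m$, where $m$ is a product of at most $r$ primes. Then
\[
|\{\zR_Df>\lambda\}|\le C_r\int_0^1\Phi_r(|f|/\lambda),\qquad\lambda>0,
\]
and \eqref{conv} holds whenever $\Phi_r(|f|)$ is integrable.
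\end{theorem}

\begin{theorem}\label{T4}
Let $r\ge1$. Let $G_r$ be the set of numbers $P_{2v}/m$, where $v>r$ is a power of $2$ and $m$ is a product of $r$ distinct primes $p_i$ with $v<i\le2v$. Then $G_r$ has fractional dimension at most $r+1$, and it has infinite dimension if $r\ge2$. If $\phi\ge0$ is increasing and $\phi(x)=o(\Phi_r(x))$ as $x\to\infty$, then there is $f\ge0$ with $f,\phi(f)\in L^1$ and $\limsup_{n\in G_r}R_nf(x)=\infty$ for every $x$.
\end{theorem}

Thus for integer $d\ge3$ the exponent $d-1$ in Theorem \ref{T2} cannot be lowered even among sets of infinite dimension. For integer $d$ the constant in Theorem \ref{T1} is also best possible. Indeed, for $D=\{p_1^{k_1}\cdots p_d^{k_d}\}$ the reduction of Section \ref{S2} gives a tensor product of $d$ maximal operators on homogeneous trees, and each of these has norm $p/(p-1)$ (see \cite{Mel}).

Two questions are not settled here. We do not know whether the bounds are sharp for non-integer $d$. More importantly, we do not know whether finite breadth alone implies \eqref{conv} for bounded $f$. Section \ref{S8} compares that condition with ours.

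Theorems \ref{T1} and \ref{T2} are not proved by composing operators. We consider an extremal function, whose Lagrange equation represents it through a weighted sum of indicators of rectangles. This representation bounds the entropy of the function along any one chain, and Shearer's inequality adds these bounds with the weights $w_j$.

\section{Notations}\label{S2}

Let $I$ be a finite set and $X=\prod_{i\in I}X_i$, where each $X_i$ is finite and has at least two points. Integrals and measures $|\cdot|$ on $X$ refer to the uniform probability. For $A\subset I$ we write $T_A$ for averaging over the coordinates in $A$. A \emph{rectangle with free set $A$} is a subset of $X$ obtained by fixing all coordinates outside $A$. The mean of $f$ over a rectangle $Q$ is $\langle f\rangle_Q$. For a family $\ZA$ of subsets of $I$ let $\zR$ be the set of rectangles whose free sets belong to $\ZA$, and put
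\[
Mf(x)=\max_{A\in\ZA}T_A|f|(x)=\max_{x\in Q\in\zR}\langle|f|\rangle_Q .
\]

We use a discrete form of the correspondence between Riemann sums and rectangles found in \cite{Kar}. Let $F\subset\ZN$ be finite, let $l$ be a common multiple of its members, and let $I$ be the set of prime powers dividing $l$. If $\pi^b$ is the highest power of a prime $\pi$ in $l$, expand the residue of $a\in\ZZ/l\ZZ$ as
\[
a\bmod\pi^b=\sum_{j=1}^bx_{\pi^j}\,\pi^{b-j},\qquad 0\le x_{\pi^j}<\pi .
\]
By the Chinese remainder theorem the digits $x_q$, $q\in I$, identify $\ZZ/l\ZZ$ with a product $X$. For $n\mid l$ the cosets of the subgroup of order $n$ are exactly the rectangles with free set $A(n)=\{q\in I:q\mid n\}$. Hence, with $f_t(a)=f(t+a/l)$ and $\ZA=\{A(n):n\in F\}$,
\begin{equation}\label{transfer}
R_nf(t+a/l)=T_{A(n)}f_t(a),\qquad \zR_Ff(t+a/l)=Mf_t(a).
\end{equation}

Suppose \eqref{frac} holds. Add $1$ to each chain and put $B_j(A(n))=A(c)$, where $c$ is the largest member of $\ZC_j$ dividing $n$. Then
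\begin{equation}\label{H}
\begin{gathered}
\text{for each $j$ the sets $B_j(A)$, $A\in\ZA$, are totally ordered by inclusion,}\\
B_j(A)\subset A,\qquad\sum_jw_j\ZI_{B_j(A)}\ge\ZI_A,\qquad\sum_jw_j=d .
\end{gathered}
\end{equation}
In Sections \ref{S3}--\ref{S5} we assume only \eqref{H}. If $Q$ has free set $A$, we write $B_j(Q)$ for $B_j(A)$.

\section{Two lemmas on chains}\label{S3}

The first lemma is the fractional form of Shearer's inequality \cite{CGFS}, with its usual proof.

\begin{lemma}\label{L1}
Let $\rho>0$ on $Q\in\zR$, and let $Y$ be a random point of $Q$ with probabilities proportional to $\rho$. Then
\[
\ZE\log\frac{\rho(Y)}{\langle\rho\rangle_Q}\le\sum_jw_j\,\ZE\log\frac{\rho(Y)}{T_{B_j(Q)}\rho(Y)} .
\]
\end{lemma}

\begin{proof}
Order the free set $A$ of $Q$. With $\mathsf H$ denoting Shannon entropy, put
\[
\delta_i=\log\#X_i-\mathsf H(Y_i\mid Y_{i'},\ i'\in A,\ i'<i)\ge0,\qquad i\in A .
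\]
Conditioning reduces entropy, so for $B\subset A$ the chain rule gives
\[
\ZE\log\frac{\rho(Y)}{T_B\rho(Y)}=\sum_{i\in B}\log\#X_i-\mathsf H(Y_B\mid Y_{A\setminus B})\ge\sum_{i\in B}\delta_i,
\]
with equality for $B=A$. Take $B=B_j(Q)$, multiply by $w_j$, sum, and use \eqref{H}.
\end{proof}

\begin{lemma}\label{L2}
Let $h=\sum_{Q\in\zR}\gamma_Q\ZI_Q$ with $\gamma_Q\ge0$, and fix $j$. There is a function $z(Q,y,u)$, defined for $y\in Q\in\zR$ and $0\le u\le1$, such that
\begin{enumerate}
\item $0\le z(Q,y,u)\le h(y)$;
\item $z(Q,y,u)$ does not depend on the coordinates $y_i$ with $i\in B_j(Q)$;
\item for every $y$ and every measurable $\psi\ge0$,
\[
\sum_{Q\ni y}\gamma_Q\int_0^1\psi(z(Q,y,u))\,du=\int_0^{h(y)}\psi(t)\,dt .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $\zR$ so that $B_j(Q_1)\supset B_j(Q_2)\supset\dots$, and put
\[
z(Q_m,y,u)=\sum_{k<m}\gamma_{Q_k}\ZI_{Q_k}(y)+u\gamma_{Q_m}.
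\]
For $k<m$ the free set of $Q_k$ contains $B_j(Q_m)$, which gives (2). As $Q$ runs over the rectangles containing $y$, the ranges of $z(Q,y,\cdot)$ are adjacent intervals of lengths $\gamma_Q$ that fill $[0,h(y)]$. This gives (1) and (3).
\end{proof}

We apply both lemmas in the following setting. Given $\rho\ge0$, choose a random pair
\begin{equation}\label{pair}
(Q,Y)\quad\text{with probabilities proportional to}\quad\gamma_Q\ZI_Q(y)\rho(y).
\end{equation}
Let $U$ be independent of it and uniform on $[0,1]$, and put $Z=z(Q,Y,U)$. Conditionally on $Q$, the point $Y$ is distributed as in Lemma \ref{L1}. Conditionally on $Y$, the variable $Z$ is uniform on $[0,h(Y)]$, by (3).

\section{Doob's inequality with a fractional number of parameters}\label{S4}

The next proof differentiates with respect to the exponent, as Gross \cite{Gro} did for hypercontractive estimates.

\begin{lemma}\label{L3}
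If \eqref{H} holds, then $\|Mf\|_p\le(p/(p-1))^d\|f\|_p$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
We may assume $f>0$ and $\int f^p=1$. For each $x$ choose $Q(x)\in\zR$ containing $x$ with $\langle f\rangle_{Q(x)}=Mf(x)$. Put
\[
K=\int(Mf)^p,\quad\sigma=\frac{(Mf)^p}K,\quad\Delta=\int\sigma\log\sigma,\quad\nu(Q)=\int_{\{x:\,Q(x)=Q\}}\sigma .
\]
Below we keep only the rectangles with $\nu(Q)>0$. They cover $X$.

Let $\Sigma$ be the simplex of functions $g\ge0$ with $\int g=1$. For $s<1$ and $g\in\Sigma$ let $m_s(g,Q)=\langle g^s\rangle_Q^{1/s}$. As usual, $m_0$ is the geometric mean, and $m_s=0$ if $s\le0$ and $g$ has a zero in $Q$. These means are jointly continuous in $(s,g)$. Define
\[
L(s,g)=\sum_Q\nu(Q)\log m_s(g,Q),\qquad\Lambda(s)=\max_{g\in\Sigma}L(s,g).
\]
Since $\Sigma$ is compact, $\Lambda$ is finite and continuous on $(-\infty,1)$. We have
\begin{equation}\label{ends1}
\Lambda(1/p)\ge L(1/p,f^p)=\int\sigma\log(Mf)^p=\log K+\Delta .
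\end{equation}
For $s<0$ we have $m_s(g,Q(x))\le(\#X)^{1/|s|}g(x)$. Also $\int\sigma\log g\le\Delta$ for $g\in\Sigma$, by Jensen's inequality. Therefore
\begin{equation}\label{ends2}
\limsup_{s\to-\infty}\Lambda(s)\le\Delta .
\end{equation}

Fix $s<1$, $s\ne0$, and let $g$ attain the maximum $\Lambda(s)$. Then $g>0$ everywhere. For $s<0$ this is clear. For $s>0$, moving mass $\varepsilon$ to a zero of $g$ would gain a quantity of order $\varepsilon^s$ and lose only $O(\varepsilon)$. So the Lagrange condition holds:
\[
g^{s-1}\sum_Q\gamma_Q\ZI_Q=\text{const},\qquad\gamma_Q=\nu(Q)\Big/\int_Qg^s .
\]
Multiplying by $g$ and integrating shows that the constant is $1$. With $h=\sum\gamma_Q\ZI_Q$ and $\theta=s/(1-s)>-1$ we obtain
\[
g^s=h^\theta,\qquad g=h^{1+\theta}.
\]
Take the random pair \eqref{pair} with $\rho=g^s$. Its law is exactly $\gamma_Q\ZI_Q(y)h^\theta(y)\,dy$, and $Q$ has law $\nu$. Direct differentiation and Lemma \ref{L1} give
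\begin{equation}\label{der}
s^2\,\partial_sL(s,g)=\ZE\log\frac{h^\theta(Y)}{\langle h^\theta\rangle_Q}\le\sum_jw_j\,\ZE\log\frac{h^\theta(Y)}{T_{B_j(Q)}h^\theta(Y)} .
\end{equation}

Fix $j$, write $B=B_j(Q)$, and take $Z$ from Section \ref{S3}. On $Q$ neither $z$ nor $T_Bh^\theta$ depends on the coordinates in $B$. Averaging over these coordinates first, and then using Lemma \ref{L2}(3), we get
\begin{align*}
\ZE\frac{Z^\theta}{T_Bh^\theta(Y)}
&=\sum_Q\gamma_Q\int_0^1\!\!\int_Qz^\theta\,\frac{h^\theta}{T_Bh^\theta}\,dy\,du
=\sum_Q\gamma_Q\int_0^1\!\!\int_Qz^\theta\,dy\,du\\
&=\int\frac{h^{1+\theta}}{1+\theta}=1-s .
\end{align*}
Since $Z/h(Y)$ is uniform on $[0,1]$, we have $\ZE\log(h(Y)/Z)=1$. By Jensen's inequality,
\[
\ZE\log\frac{h^\theta(Y)}{T_Bh^\theta(Y)}
=\theta\,\ZE\log\frac{h(Y)}Z+\ZE\log\frac{Z^\theta}{T_Bh^\theta(Y)}
\le\frac s{1-s}+\log(1-s).
\]
The right side equals $s^2G'(s)$, where $G(s)=-s^{-1}\log(1-s)$ and $G(0)=1$. Thus \eqref{der} yields $\partial_sL(s,g)\le d\,G'(s)$. As $\Lambda(s)=L(s,g)$ and $\Lambda(s-\varepsilon)\ge L(s-\varepsilon,g)$, it follows that
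\[
\limsup_{\varepsilon\downarrow0}\frac{\Lambda(s)-\Lambda(s-\varepsilon)}\varepsilon\le d\,G'(s),\qquad s<1,\ s\ne0 .
\]
Hence the continuous function $\Lambda-dG$ is nonincreasing on $(-\infty,1)$. Since $G(s)\to0$ as $s\to-\infty$, \eqref{ends1} and \eqref{ends2} give
\[
\log K\le d\,G(1/p)=dp\log\frac p{p-1}.\qedhere
\]
\end{proof}

\section{The weak type inequality}\label{S5}

In this section $d\ge2$ and $a=1/(d-1)$, so that $0<a\le1$. Let $\varphi$ be the inverse of the function $t\mapsto t\exp(t^a)$ on $[0,\infty)$, and let $\Psi(x)=\int_0^x\varphi$. The function $\varphi$ is increasing and $\varphi(x)/x$ is decreasing. Also $\varphi(x)^a\le\log x$ whenever $\varphi(x)\ge1$. Hence
\begin{equation}\label{Psi}
\tfrac12x\varphi(x)\le\Psi(x)\le x\varphi(x)\le x\log^{d-1}(e+x),\qquad\Psi(2x)\le4\Psi(x).
\end{equation}
For $\ZF\subset\zR$ define
\[
\Capa\ZF=\min\Big\{\int\Psi(f):\ f\ge0,\ \langle f\rangle_Q\ge1\text{ for all }Q\in\ZF\Big\}.
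\]
The function $\Psi$ is chosen so that the minimizer is essentially bounded by a constant depending only on $d$, in the following sense.

\begin{lemma}\label{L4}
Let $\ZF\ne\varnothing$, let $f$ attain $\Capa\ZF$, and put $h=\varphi(f)$ and $H=e^{16(d+3)}$. Then
\[
\int_{\{h>H\}}fh\le\frac1{16}\int fh .
\]
\end{lemma}

\begin{proof}
The functional is continuously differentiable and the constraints are linear. By the Kuhn--Tucker conditions,
\[
h=\varphi(f)=\sum_{Q\in\ZF}\gamma_Q\ZI_Q,\qquad\gamma_Q\ge0,
\]
where $\gamma_Q>0$ only if $\langle f\rangle_Q=1$. The multipliers of the constraints $f(x)\ge0$ vanish because $\varphi(0)=0$.

Take the random pair \eqref{pair} with $\rho=f$, and evaluate $f$ and $h$ at $Y$. The density of $Y$ is proportional to $fh$, so we must show that $\ZP(h>H)\le1/16$.

Fix $j$, $B=B_j(Q)$ and $Z$ as in Section \ref{S3}. By Lemma \ref{L2}(1) and (2), $h\ge Z$ at every point that differs from $Y$ only in the coordinates in $B$. Since $f=h\exp(h^a)$, this implies $T_Bf(Y)\ge Z\exp(Z^a)$. Given $Y$, the variable $Z$ is uniform on $[0,h]$, and $a/(1+a)=1/d$. Therefore
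\[
\ZE\log\frac f{T_Bf}\le\ZE\Big(\log\frac hZ+h^a-Z^a\Big)=1+\frac1d\,\ZE h^a .
\]
Now Lemma \ref{L1} and the equality $\langle f\rangle_Q=1$ give
\[
\ZE\log h+\ZE h^a=\ZE\log f\le d+\ZE h^a,
\]
that is, $\ZE\log h\le d$.

Given $Q$, the point $Y$ has density $f$ with respect to the uniform probability on $Q$. So for $0<\varepsilon\le1$ we have $\ZP(h<\varepsilon)\le\ZP(f<e\varepsilon)\le e\varepsilon$, whence $\ZE\log^-h\le e$. Thus $\ZE\log^+h\le d+3$, and Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{L5}
For every $\ZF\subset\zR$ we have $\big|\bigcup_{Q\in\ZF}Q\big|\le C_d\Capa\ZF$. Consequently
\[
|\{Mf>1\}|\le C_d\int|f|\log^{d-1}(e+|f|).
\]
\end{lemma}

\begin{proof}
Let $\ZF\ne\varnothing$, take $f,h,H$ from Lemma \ref{L4}, and put $f_0=f\ZI_{\{h\le H\}}$. By \eqref{Psi}, $\int fh\le2\Capa\ZF$. Moreover $f_0^2\le e^Hfh$. By Lemma \ref{L3} with $p=2$, the rectangles with $\langle f_0\rangle_Q\ge1/2$ cover a set of measure at most
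\[
4\int(Mf_0)^2\le4^{d+1}\int f_0^2\le2\cdot4^{d+1}e^H\Capa\ZF .
\]
Let $\ZF'$ consist of the other rectangles of $\ZF$. The function $2(f-f_0)$ is admissible for $\ZF'$. Hence \eqref{Psi} and Lemma \ref{L4} give
\[
\Capa\ZF'\le4\int_{\{h>H\}}fh\le\frac14\int fh\le\frac12\Capa\ZF .
\]
In particular $\ZF'\ne\ZF$. Repeating the argument until no rectangles remain, we get the first assertion with $C_d=4^{d+2}e^H$. For the second, apply it to the family of rectangles with $\langle|f|\rangle_Q>1$ and use \eqref{Psi}.
\end{proof}

\section{A covering lemma}\label{S6}

This section serves Theorem \ref{T3} and does not use \eqref{H}. Let $I=\{1,\dots,N\}$. Suppose each $A\in\ZA$ is represented as $[1,k]\setminus e$, with $e\subset[1,k]$ and $\#e\le r$. The selection below is of the type introduced by C\'ordoba and Fefferman \cite{CF} and used for $r=1$ in \cite{Kar}. Control of moments by partial expectations is familiar from the theory of $U$-statistics \cite{GLZ}.

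We need Hitczenko's theorem \cite{Hit}. If $\Delta_i$ are martingale differences with conditional square function $S=(\sum_i\ZE_{i-1}\Delta_i^2)^{1/2}$, then for $n\ge2$
\begin{equation}\label{Hit}
\Big\|\sum_i\Delta_i\Big\|_n\le\frac{Cn}{\log n}\big(\|S\|_n+\|\max_i|\Delta_i|\|_n\big),
\end{equation}
where $C$ is an absolute constant.

\begin{lemma}\label{L6}
Let $h=\sum_ju_j$ be a finite sum. Suppose that $u_j\ge0$ depends only on the coordinates in $e_j\cup(k_j,N]$, where $e_j\subset[1,k_j]$ and $\#e_j\le r$. Suppose also that
\begin{equation}\label{part}
\sum_{j:\ g\subset e_j}T_{[1,k_j]\setminus g}\,u_j\le2\qquad\text{for every }g\subset I .
\end{equation}
Then for $n\ge3$
\begin{equation}\label{mom}
\int h^n\le C_r^n\Big(\frac n{\log n}\Big)^{rn}\int h .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{part} with $g=\varnothing$, the sum $h_0$ of the terms with $e_j=\varnothing$ is at most $2$. So $\int h_0^n\le2^n\int h$, which settles the case $r=0$.

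Let $r\ge1$, and let $K$ be the factor in front of $\int h$ in \eqref{mom} for $r-1$. Put
\[
\xi_i=\sum_{j:\ \min e_j=i}u_j,\qquad V=\sum_iT_{\{i\}}\xi_i,\qquad W=\sum_iT_{\{i\}}\xi_i^n .
\]
The sum $V$ satisfies the hypotheses for $r-1$, with each $e_j$ deprived of its least element. So does $\xi_i$ when the value of $x_i$ is frozen, by \eqref{part} for the sets $g\cup\{i\}$. The induction hypothesis gives
\[
\int V^n\le K\int h,\qquad\int W=\sum_i\int\xi_i^n\le K\int h .
\]
Since $\xi_i$ depends only on $x_i,\dots,x_N$, the functions $\Delta_i=\xi_i-T_{\{i\}}\xi_i$, taken in the order $i=N,\dots,1$, are martingale differences. They satisfy $\|\max_i|\Delta_i|\|_n\le2(\int W)^{1/n}$. By H\"older's inequality,
\[
S^2\le\sum_iT_{\{i\}}\xi_i^2\le V^{\frac{n-2}{n-1}}W^{\frac1{n-1}},
\]
and so $S^n\le\max(V^n,W)$. As $h=h_0+V+\sum_i\Delta_i$, inequality \eqref{Hit} gives \eqref{mom}.
\end{proof}

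\begin{lemma}\label{L7}
Every family $\ZF\subset\zR$ contains a subfamily such that the sum $h$ of its indicators satisfies \eqref{mom} and
\[
\Big|\bigcup_{Q\in\ZF}Q\Big|\le(2^r+1)\int h .
\]
Consequently $|\{Mf>1\}|\le C_r\int\Phi_r(|f|)$.
\end{lemma}

\begin{proof}
List the members $Q_j$ of $\ZF$, with free sets $[1,k_j]\setminus e_j$, so that $k_1\ge k_2\ge\dots$. We examine them in this order. At each moment, for $g\subset I$, let
\[
\eta_g=\sum T_{[1,k_j]\setminus g}\ZI_{Q_j},
\]
summed over those $j$ selected so far for which $g\subset e_j$.

Suppose we come to $Q_m$, and let $g\subset e_m$. The current $\eta_g$ depends only on the coordinates in $g\cup(k_m,N]$. So it is constant on the set $Q_{m,g}\supset Q_m$ of points that agree with $Q_m$ in these coordinates. Select $Q_m$ if this constant is at most $1$ for every $g\subset e_m$. The selection adds to $\eta_g$ a function that is bounded by $1$ and supported in $Q_{m,g}$. Hence $\eta_g\le2$ throughout, and Lemma \ref{L6} applies to $h$.

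Each rejected rectangle lies in one of the final sets $\{\eta_g>1\}$. The measures of these sets add up to at most $\sum_g\int\eta_g\le2^r\int h$. This proves the first assertion.

Now let $f\ge0$ and $\ZF=\{Q\in\zR:\langle f\rangle_Q>1\}$, so that $\int h\le\int fh$. Put $\omega_n=(n/\log n)^r$. At a given point let $n$ be the least integer $\ge3$ with $f\le e^n$. Then $\omega_nf\le C_r'\Phi_r(f)$. For any $b>0$, considering the cases $h\le b\omega_n$ and $h>b\omega_n$, we have
\[
fh\le b\,\omega_nf+e^nh^n(b\omega_n)^{1-n}.
\]
Hence, by \eqref{mom},
\[
\int h\le b\,C_r'\int\Phi_r(f)+\sum_{n\ge3}(eC_r)^n\omega_nb^{1-n}\int h .
\]
For $b$ large enough, depending only on $r$, the last series is at most $1/2$. The second assertion follows.
\end{proof}

\section{Proofs of Theorems}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By monotone convergence it is enough to prove the inequalities for finite $F\subset D$. Apply Lemma \ref{L3} to $f_t$, or Lemma \ref{L5} to $f_t/\lambda$, use \eqref{transfer}, and integrate over $0\le t<1/l$. Lemma \ref{L5} requires $d\ge2$. If $d<2$, then $D$ is a chain by Lemma \ref{L8} below, and Theorem \ref{TA} applies.

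For continuous $g$ the sums $R_ng$ converge uniformly to $\int g$. Therefore
\[
\limsup_{n\in D}\Big|R_nf-\int f\Big|\le\zR_D(f-g)+\|f-g\|_1 .
\]
Since continuous functions are dense in $L\log^{d-1}L$, the weak type inequality implies \eqref{conv}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Suppose the finite set $F\subset D$ involves only the primes $p_1,\dots,p_K$. Form a random set $J\subset\{1,\dots,K\}$ by taking each index independently with probability $1/(r+1)$. The numbers
\[
c_{i,b}=p_i^b\prod_{j\in J,\ j<i}p_j^{a_j},\qquad i\in J,\quad0\le b\le a_i,
\]
form a chain. Let $n=\prod p_j^{b_j}\in F$ and $p_i^b\mid n$, $b\ge1$. If $J$ contains $i$ and contains no $j<i$ with $b_j<a_j$, then $p_i^b\mid c_{i,b}\mid n$. This event has probability at least $r^r/(r+1)^{r+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For finite $F\subset D$ take $l=N_K$ with $K$ large. Order $I$ so that the sets $A(N_k)$, $k\le K$, are initial segments. Each $A(n)$, $n\in F$, is then an initial segment with at most $r$ elements removed. Now argue as for Theorem \ref{T2}, using Lemma \ref{L7}.
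\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Divide the primes after $p_1$ into the blocks $\{p_i:v<i\le2v\}$, $v=1,2,4,\dots$. List the primes block by block, starting with $p_1$, and order each block at random. The partial products of this list form a chain. Let $n=P_{2v}/m$. The chain passes between a prime $\pi\mid n$ and $n$ whenever $\pi$ precedes all $r$ factors of $m$. This has probability at least $1/(r+1)$, which gives the bound for the fractional dimension. (The same count appears in \cite{BS}.)

Let $r\ge2$, and suppose that finitely many chains generate $G_r$. Each chain orders the primes, with ties allowed, by its first member that they divide. Primes dividing no member come last. By repeated use of the Erd\H{o}s--Szekeres theorem, a large block contains three primes $\pi_1,\pi_2,\pi_3$ that form a weakly monotone sequence in each of these orders. Then any member of the chains that is divisible by $\pi_2$ is divisible by $\pi_1$ or $\pi_3$. But $G_r$ contains a number divisible by $\pi_2$ and by neither $\pi_1$ nor $\pi_3$, a contradiction.

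For the divergence we adapt the example of \cite{Kar}. Take $l=P_{2v}$, so that $X=\prod_{i\le2v}X_i$ with $\#X_i=p_i$. For $v<i\le2v$ we have $p_i>v$, so there is $S_i\subset X_i$ of density $\theta_i\in[1/(2v),1/v]$. Let $\Gamma$ be the set where $x_i\in S_i$ for all these $i$, and let $\Omega$ be the set where this holds for at least $r$ of them. Then
\[
(2v)^{-v}\le|\Gamma|\le v^{-v},\qquad|\Omega|\ge\binom vr(2v)^{-r}\Big(1-\frac1v\Big)^v\ge\frac1{4(2r)^r}.
\]
Let $x\in\Omega$. Choose a set $e$ of $r$ indexes with $x_i\in S_i$, and put $n=P_{2v}/\prod_{i\in e}p_i$. Then
\[
T_{A(n)}\ZI_\Gamma(x)=|\Gamma|\prod_{i\in e}\theta_i^{-1}\ge v^r|\Gamma| .
\]
Fix $\kappa\in\ZN$ and put $\lambda=\kappa/(v^r|\Gamma|)$. As $v\to\infty$ we have $\log\lambda\sim v\log v$. Hence $\Phi_r(\lambda)\sim\lambda v^r$, and both $|\Gamma|\phi(\lambda)$ and $|\Gamma|\lambda$ tend to $0$. Choose $v=v_\kappa\ge\kappa$ so that these two quantities are below $2^{-\kappa}$. By \eqref{transfer}, $\lambda\ZI_\Gamma$ defines a step function $f_\kappa$ on $\ZT$ and $\Omega$ defines a set $\Omega_\kappa\subset\ZT$. For each $x\in\Omega_\kappa$ there is $n\in G_r$ with $n\ge\kappa$ and $R_nf_\kappa(x)\ge\kappa$.

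Take independent uniform $t_\kappa\in\ZT$. By the Borel--Cantelli lemma and Fubini's theorem, they can be fixed so that almost every $x$ lies in infinitely many sets $\Omega_\kappa+t_\kappa$. The function $f=\sup_\kappa f_\kappa(\cdot-t_\kappa)$ satisfies $\int f\le1$ and $\int\phi(f)\le\phi(0)+1$. Moreover $\limsup_{n\in G_r}R_nf=\infty$ almost everywhere.

Finally, enclose the exceptional points, and those where $f=\infty$, in a null set invariant under rational translations. In each rational orbit inside this set pick a point $x$, and redefine $f(x+a/b)=b^4$ for reduced fractions $a/b$. If two fractions differ by $1/n$, one of them has denominator at least $\sqrt n$. So $R_nf\ge n$ on the null set for $n\ge2$, and the sums at other points are unchanged.
\end{proof}

\section{On Rudin's condition}\label{S8}

\begin{lemma}\label{L8}
If $D$ has fractional dimension at most $d$, then its breadth is at most $d$. In particular $D$ is a chain when $d<2$.
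\end{lemma}

\begin{proof}
Let $b\ge2$, and suppose none of $n_1,\dots,n_b\in D$ divides the least common multiple of the rest. Then there are prime powers $q_i\mid n_i$ with $q_i\nmid n_k$ for $k\ne i$. If $q_i\mid c\mid n_i$, $q_k\mid c'\mid n_k$ and $c\mid c'$, then $q_i\mid n_k$, so $i=k$. Thus each chain contributes to \eqref{frac} for at most one pair $(q_i,n_i)$. Summing over $i$ gives $b\le d$.
\end{proof}

The converse is false. Assign distinct primes to the points of the affine plane over a field with $s$ elements. For each line $\ell$ let $n_\ell$ be the product of the primes of the points off $\ell$. Since two points determine a line, these numbers form a set of breadth at most $3$.

A chain induces an order on the points, with ties broken arbitrarily. It can pass between the prime of a point and $n_\ell$ only if that point precedes all points of $\ell$. A random line meets a given set of $j$ points in a number of points with mean $j/s$ and variance at most $j/s$. So it misses the set with probability at most $s/j$. Summing over $j\le s^2$, we see that a chain serves on average at most $s(1+2\log s)$ of the $s^2-s$ points off a line. Hence the fractional dimension is at least $(s-1)/(1+2\log s)$.

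Now take such sets for an increasing sequence of $s$, on disjoint sets of primes, and multiply each by all the primes used before. Their union has breadth at most $3$ and infinite fractional dimension. So Theorems \ref{T1} and \ref{T2} do not give a full converse to Rudin's theorem.

\end{document}
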